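# Smooth Lifting of Curves from Orbit Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when smooth curves in the orbit space of a polar or coregular representation of a compact group have smooth lifts. In the polar case, they all do if and only if the orbits are connected. In the coregular case, they all do if and only if polynomial curves have polynomial lifts. No nonflatness condition is imposed on the curves. In particular, every smooth curve of monic real-rooted polynomials is the characteristic polynomial of a smooth curve of real symmetric matrices.

## 1. Introduction

Let $G$ be a compact Lie group acting orthogonally on a Euclidean space $V$. Let $\sigma_1,\dots,\sigma_n$ be a minimal system of homogeneous generators of the invariant polynomials, of degrees $d_1,\dots,d_n$. We write
$$\sigma:=(\sigma_1,\dots,\sigma_n),\qquad X:=\sigma(V)\subset\mathbb R^n,\qquad d:=\max_i d_i .$$
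The map $\sigma$ is proper and its fibers are the orbits, so $X$ is the orbit space. "Smooth" means $C^\infty$. A *lift* of a curve $f$ in $X$ is a curve $F$ in $V$ with $\sigma\circ F=f$.

**Problem 1.** For which representations does every smooth curve $f:\mathbb R\to X$ have a smooth lift?

The model case is the action of the rotation group on symmetric matrices.

**Problem 2.** Let $Q_t$ be a monic polynomial with only real roots, whose coefficients are smooth in $t\in\mathbb R$. Is there a smooth curve of real symmetric matrices $F(t)$ with $\det(z-F(t))=Q_t(z)$?

The lifting problem goes back to Alekseevsky, Kriegl, Losik, and Michor [1]. They constructed smooth lifts under a nonflatness hypothesis, which forbids contact of infinite order with smaller strata of $X$. For arbitrary curves, the main known result extends Bronshtein's theorem [6] on the roots of $Q_t$.

**Theorem 0.A** (Parusiński–Rainer [19]). *Every $C^d$ curve in $X$ has a $C^1$ lift.*

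For polar representations, twice differentiable lifts were obtained in [16]. Higher regularity is known for $SO(2)$ acting on $\mathbb R^2$.

**Theorem 0.B** (Bony [4]). *Every nonnegative $C^{2m}$ function on an interval is a sum of two squares of $C^m$ functions.*

In Theorem 0.B the origin is the only singular orbit. In general there are intermediate strata, and a curve may follow one of them very closely while passing near a smaller one. To our knowledge, even a $C^2$ solution of Problem 2 was not known in degree three or more. The *polynomial* version of Problem 2 was solved by Helton and Vinnikov [12] for linear pencils, and by Hanselka [10] in general.

We solve Problem 2, and we solve Problem 1 for all polar and all coregular representations.

Our plan has parallels in the work of Jiang and Luli [13] on nonnegative interpolation. They cut the plane into Calderón–Zygmund squares on which the problem has lower dimension and the data are uniformly big or uniformly small. For big data the constraint can be ignored. For small data the solution can be changed at little cost. The local solutions are made to follow transition jets chosen in advance, so that they can be patched.

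We apply a similar dichotomy to polynomials $\Delta_1,\Delta_2,\dots$ that detect the dimension of the orbit. We cut the line into intervals on which some $\Delta_r\circ f$ is big and $\Delta_{r+1}\circ f$ is small. There the problem passes to a smaller group, and an approximate lift can be corrected to an exact one. Locally the intervals accumulate at only boundedly many points, which play the role of the keystone squares in [13]. Hence a single polynomial curve of bounded degree supplies all the transition jets. Since $\sigma$ is nonlinear, we patch by moving along orbits.

We borrow the induction over slices from [1], and the lengthscale (3.5) and patching by rotation from [8, 4]. Lemma 4.3 is modeled on the deformations of Nuij [18] and Liu–Terng [17]. Lemma 4.5 adapts the factorization argument of [9] for Hermitian matrices.

We leave the following open.

**Problem 3.** Does Theorem 1 hold without coregularity? Can one take $k=dm$ in Theorem 2?

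## 2. Statement of results

The representation is *coregular* if the $\sigma_i$ are algebraically independent. It is *polar* if some linear subspace meets every orbit, and does so orthogonally.

**Theorem 1 (Lifting Criterion).** *For a coregular representation, the following are equivalent.*

(i) *Every smooth curve $f:\mathbb R\to X$ has a smooth lift.*

(ii) *Every polynomial curve $f:\mathbb R\to X$ has a polynomial lift.*

We call a representation *admissible* if it is coregular and satisfies (ii).

**Theorem 2 (Lifting with Bounds).** *Let $V$ be admissible and $m\ge1$. There exist $k$ and $C$ such that every $f:[-2,2]\to X$ of $C^k$ norm at most $1$ has a lift on $[-1,1]$ of $C^m$ norm at most $C$. If $f$ is smooth, this lift can be taken smooth.*

**Theorem 3 (Polar Representations).** *Let $V$ be polar. If all orbits are connected, then every smooth curve in $X$ has a smooth lift. Otherwise, some smooth curve in $X$ has no $C^2$ lift.*

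**Theorem 4 (Matrices).**

(A) *Problem 2 has an affirmative answer in every degree.*

(B) *Every smooth curve of positive semidefinite Hermitian $p\times p$ matrices equals $F^*F$, with $F$ smooth and of size $p\times p$.*

(C) *Every smooth curve of positive semidefinite real symmetric $p\times p$ matrices equals $F^TF$, with $F$ smooth, real, and of size $(p+1)\times p$. In general $p$ rows do not suffice.*

*Remark 2.1.* A counterexample in the setting of Theorem 0.B is sometimes attributed to P. Cohen. As noted in [14], none has appeared in print. Theorem 3 excludes it.

The four theorems are proved in Section 8.

## 3. Conventions and preliminaries

**Constants and norms.** We write $\|F\|_m:=\max_{j\le m}\sup|F^{(j)}|$. Most statements assume a bound $\Lambda$ on certain norms. *Controlled* constants $c,C$ depend only on the representation, the orders and exponents involved, and $\Lambda$. Orders and exponents never depend on $\Lambda$. On an interval of fixed length,
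$$\|F\|_j\le C\big(\|F\|_0+\|F^{(j)}\|_0\big),\qquad \|F\|_j\le C\|F\|_0^{1/(j+1)}\|F\|_{j+1}^{j/(j+1)}.\tag{3.1}$$
We use the Łojasiewicz inequality [3]: if $g,h$ are continuous semialgebraic functions on a compact semialgebraic set, and $g$ vanishes wherever $h$ does, then $|g|^\nu\le C|h|$ for some integer $\nu\ge1$.

**Orbit spaces.** For a scalar $\lambda$, put $\lambda\cdot x:=(\lambda^{d_i}x_i)_i$, so that $\sigma(\lambda u)=\lambda\cdot\sigma(u)$. Thus a curve in $X$ can be multiplied by a cutoff function. By the Łojasiewicz inequality and homogeneity, there is $\theta_0>0$ such that, on bounded subsets of $V\times X$,
$$\operatorname{dist}(u,\sigma^{-1}(x))\le C|\sigma(u)-x|^{\theta_0}.\tag{3.2}$$

Let $G^0$ be the identity component, and fix an invariant inner product on the Lie algebra of $G$. For $r\ge1$, the sum of the squares of the $r\times r$ minors of $\xi\mapsto\xi u$, in orthonormal bases, is an invariant form of degree $2r$ in $u$. We write it as $\Delta_r(\sigma(u))$ with $\Delta_r$ a polynomial. It vanishes exactly when $\dim Gu<r$. Put $\Delta_r:=1$ for $r\le0$.

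The component of a lift in the fixed space $V^G$ is a polynomial function of $f$. We may therefore discard it and assume $V^G=0$. If the orbits are also connected, then
$$c|u|^2\le\Delta_1(\sigma(u))\le C|u|^2.\tag{3.3}$$

**Slices.** Suppose $V^G=0$ and $|v|=1$. The *slice* at $v$ is the representation of the stabilizer $H$ on $W:=(T_vGv)^\perp$. We denote its data by $\sigma_W,X_W,\Delta_r^W$. The group $H$ is *smaller* than $G$: it has lower dimension, or equal dimension and fewer components. All inductions on the group use this order. The case $V=V^G$ is trivial.

By the slice theorem [5], there is a closed ball $W_0\subset W$ about $0$ on which
$$\dim G(v+w)=\dim Gv+\dim Hw,\tag{3.4}$$
and on which $\sigma_W(w)$ is the value at $v+w$ of a $G$-invariant smooth map. Every invariant smooth function is a smooth function of $\sigma$ (Schwarz [22]). So there is a smooth map $\pi$ on $\mathbb R^n$ with $\pi(\sigma(v+w))=\sigma_W(w)$ for $w\in W_0$.

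On a closed ball $B$ about $v$, we can also write $u=\gamma(u)(v+\omega(u))$ with smooth maps $\gamma:B\to G^0$ and $\omega:B\to W_0$. We call $B$ a *chart*. If $f$ takes values in $\sigma(B)$, then:

- $\pi\circ f$ is a curve in $X_W$;
- $\omega$ sends lifts of $f$ lying in $B$ to lifts of $\pi\circ f$;
- if $w$ lifts $\pi\circ f$ and $g$ is any curve in $G$, then $g(v+w)$ lifts $f$.

We fix finitely many charts and $\eta_0>0$ such that each ball of radius $\eta_0$ centered on the unit sphere lies in one of them.

**Lengthscales.** For a function $h$ with $\|h\|_M\le\Lambda$, put
$$\rho_{h,M}(s):=\max_{j<M}|h^{(j)}(s)|^{1/(M-j)}.\tag{3.5}$$
By Taylor's theorem,
$$|h^{(j)}(t)|\le C\big(\rho_{h,M}(s)+|t-s|\big)^{M-j}\qquad(0\le j\le M).\tag{3.6}$$

Let $\delta\ge0$ be $\frac12$-Lipschitz on $\mathbb R$. Then $t\mapsto t+\delta(t)/2$ is an increasing homeomorphism of each component of $\{\delta>0\}$. We choose one two-sided orbit $(t_i)$ in each component, and call the result a *$\delta$-partition*. The length $t_{i+1}-t_i$ is at most $\delta(t_i)$ and $\delta(t_{i+1})$, and is comparable to both.

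## 4. Polynomial curves

Since $|u|^2$ is a polynomial in $\sigma(u)$, the degree and coefficients of a polynomial lift are bounded in terms of those of the curve. We use this without comment.

### 4.1. Necessary conditions

**Lemma 4.1.** *Let $f$ be a polynomial curve in $X$ with $\deg f_i\le md_i$, where $m\ge1$. Put $f_\epsilon(t):=\epsilon^m\cdot f(t/\epsilon)$. Then $f$ has a polynomial lift in each of the following cases.*

(A) *Along a sequence $\epsilon\to0$, the $f_\epsilon$ have $C^{m+1}$ lifts $F_\epsilon$ on a fixed neighborhood of $0$, with $\epsilon\|F_\epsilon^{(m+1)}\|_0\to0$.*

(B) *Every smooth curve in $X$ has a $C^{m+1}$ lift.*

*Proof.* (A) The curves $\epsilon^{-m}F_\epsilon(\epsilon t)$ lift $f$, so they are locally bounded. Their derivatives of order $m+1$ tend to zero. A subsequence converges to a polynomial lift.

(B) The $f_\epsilon$ have bounded coefficients for $\epsilon\le1$. Let $\chi$ be a cutoff supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Put $\epsilon_j:=2^{-j^3}$ and $\tau_j:=2^{j+4}(t-2^{-j})$. The terms of
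$$\sum_{j\ge1}\big(2^{-j^2}\chi(\tau_j)\big)\cdot f_{\epsilon_j}(\tau_j)$$
have disjoint supports, and the sum is a smooth curve in $X$. A $C^{m+1}$ lift of it gives lifts of $f_{\epsilon_j}$ on $[-1,1]$ with $(m+1)$-st derivative $O(2^{j^2})$. Now apply (A). ∎

**Lemma 4.2.**

(A) *If some orbit is disconnected, then some polynomial curve with $\deg f_i\le d_i$ has no polynomial lift.*

(B) *Slices of an admissible representation are admissible.*

*Proof.* (A) Choose $v$ and $g$ with $gv\notin G^0v$. Every component of $G$ contains an element of finite order, so we may assume $g^N=1$. Write $v=\sum_{j=0}^{N-1}v_j$ in $V_{\mathbb C}$, with $gv_j=e^{2\pi ij/N}v_j$, and set
$$u(t):=v_0+\sum_{j=1}^{N-1}(1+it)^{j/N}(1-it)^{1-j/N}v_j .$$
Then $u$ is real on $\mathbb R$, and $u(0)=v$. Continuation around $\pm i$ replaces $u$ by $g^{\pm1}u$. Hence $f:=\sigma(u)$ is single-valued, and by its growth it is a polynomial curve with $\deg f_i\le d_i$.

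Suppose $F$ is a polynomial lift. Let $\sigma^0$ be the orbit map of $G^0$. Since $G/G^0$ is finite, some $h\in G$ satisfies $\sigma^0(u(t))=\sigma^0(hF(t))$ for infinitely many $t\in[0,1]$, hence identically. So $\sigma^0(u)$ is single-valued. This gives $\sigma^0(gv)=\sigma^0(v)$, a contradiction.

(B) The $H$-invariant polynomials $\sigma_i(v+w)-\sigma_i(v)$ are algebraically independent, because $G(v+W)$ has interior points. Let $\mathfrak m$ be the ideal of $H$-invariant polynomials vanishing at $0$. Taylor expansion of $\pi$ shows that these $n$ polynomials span $\mathfrak m/\mathfrak m^2$. So the invariants of $W$ have at most $n$ homogeneous generators and transcendence degree at least $n$. Thus $W$ is coregular.

Write $\sigma(v+w)=\Psi(\sigma_W(w))$ with $\Psi$ polynomial. Let $f$ be a polynomial curve in $X_W$, and let $f_\epsilon$ be as in Lemma 4.1. The curves $\Psi\circ f_\epsilon$ have polynomial lifts $P_\epsilon$ with bounded degrees and coefficients. Applying elements of $G$, we may assume $P_\epsilon(0)\to v$. For small $\epsilon$, on a fixed neighborhood of $0$, the curve $P_\epsilon$ lies in the chart at $v$ and $f_\epsilon$ lies in $\sigma_W(W_0)$. There $\omega\circ P_\epsilon$ lifts $f_\epsilon$ with bounded derivatives, and Lemma 4.1(A) applies. ∎

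In particular, an admissible representation and all its slices have connected orbits.

### 4.2. Transition polynomials

**Lemma 4.3.** *Let $V$ be coregular. There are maps $\Phi_s:\mathbb R^n\to\mathbb R^n$, polynomial in $(s,x)$, such that*
$$\Phi_0=\mathrm{id},\qquad \Phi_{\lambda^2s}(\lambda\cdot x)=\lambda\cdot\Phi_s(x),\qquad \Phi_s(X)\subset\operatorname{int}X\ \text{ for }s>0.$$

*Proof.* We may assume $X\ne\mathbb R^n$. The set $X$ is semialgebraic. It is the closure of its interior, since $\sigma$ is a submersion on a dense set. So $\partial X$ disconnects every ball centered on it, and has dimension $n-1$ at each of its points. The polynomials vanishing on $\partial X$ are therefore the multiples of one polynomial $D$. By dilation invariance, $D$ is weighted homogeneous of some degree $e>0$.

The map $\sigma$ sends the vector field $\nabla\sigma_i$ to a polynomial vector field $Y_i$. The local flow of $Y_i$ preserves $X$, hence $\partial X$. Thus $Y_iD=\xi_iD$, with $\xi_i$ a polynomial of weight $d_i-2$. The derivation $\xi:=\sum\xi_i\partial_i$ lowers weights by two. Its flow $\Phi_s$ is therefore polynomial and has the stated homogeneity.

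Put $E:=D\circ\sigma$. On $\{E\neq0\}$, the map $\sigma$ sends $\nabla E/E$ to $\xi$. Along a trajectory $u(s)$ of $\nabla E/E$, Euler's identity gives
$$\frac{d}{ds}|u|^2=2e,\qquad \frac{d}{ds}\log|E|=\Big|\frac{\nabla E}{E}\Big|^2\ge\frac{e^2}{|u|^2}=\frac{d}{ds}\log|u|^e .$$
So trajectories exist for all $s\ge0$. By density, for each $x\in X$ and $s\ge0$, we have $\Phi_s(x)\in X$, and $|D(\Phi_s(x))|$ is nondecreasing in $s$.

By homogeneity, $s^{-e/2}D(\Phi_s(x))\to D(\Phi_1(0))$ as $s\to\infty$, for every $x$. Taking $x\in X$ with $D(x)\neq0$, we see from the display that this limit is nonzero. Hence, for each $x\in X$, the polynomial $s\mapsto D(\Phi_s(x))$ is nonzero and has nondecreasing modulus. It cannot vanish for $s>0$. ∎

**Lemma 4.4.** *Let $V$ be admissible. Given $M$ and $N_0$, there is $k$ such that the following holds. Let $f:\mathbb R\to X$ satisfy $\|f\|_k\le\Lambda$, and let $S\subset[-\Lambda,\Lambda]$ with $1\le\#(S)\le N_0$. Then there is a polynomial curve $P$ in $V$, with controlled degree and coefficients, such that*
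$$|\sigma(P(t))-f(t)|\le C\operatorname{dist}(t,S)^M\quad\text{for }|t|\le1.$$

*Proof.* After a dilation, $|f|\le1$. Let $x\in X$ with $|x|\le1$. By the Łojasiewicz inequality, $\Phi_s(x)$ is at distance at least $cs^\nu$ from $\mathbb R^n\setminus X$ for $0\le s\le1$. Using homogeneity when $s\ge1$, we obtain
$$\Phi_s(x+y)\in X\quad\text{whenever } s\ge0,\ |y|\le c\min(s^\nu,s^{1/2}).\tag{4.1}$$

Put $q(t):=\prod_{a\in S}(t-a)^2$, and let $k\ge 2N_0M\nu$. Let $\bar f$ be the Hermite interpolant of $f$ at the zeros of $q^{M\nu}$. Divided differences are bounded by derivatives. So $\bar f$ has controlled coefficients, and $|f-\bar f|\le Cq^{M\nu}$ on $\mathbb R$, however close together the points of $S$ are.

Let $s(t):=C_0(q^M+q^{2M\nu})$ with $C_0$ large. By (4.1), the polynomial curve $\Phi_{s(t)}(\bar f(t))$ lies in $X$ for all real $t$. On $[-1,1]$ it differs from $f$ by at most $Cq^M$. Let $P$ be a polynomial lift of it. ∎

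### 4.3. Polar representations

Let $\mathfrak k\oplus\mathfrak p$ be a Cartan decomposition of a real semisimple Lie algebra, and let $K$ be the corresponding connected compact group acting on $\mathfrak p$. Let $\mathfrak a\subset\mathfrak p$ be maximal abelian, with centralizer $Z$ in $K$. We use three classical results.

- (Dadok [7].) A polar representation of a connected compact group without nonzero fixed vectors has, up to isometry, the same orbits as some $(K,\mathfrak p)$.
- (Chevalley; Kostant–Rallis [15].) The representation $(K,\mathfrak p)$ is coregular, and $\sigma$ maps an open Weyl chamber in $\mathfrak a$ diffeomorphically onto $\operatorname{int}X$. For $a$ in this chamber, the complex fiber of $\sigma$ through $a$ is the orbit $K_{\mathbb C}a\cong K_{\mathbb C}/Z_{\mathbb C}$. There is a polynomial map $\kappa:\mathbb C^n\to\mathfrak p_{\mathbb C}$ with $\sigma\circ\kappa=\mathrm{id}$.
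- (Pressley–Segal [20, Ch. 8].) Every smooth loop in $K_{\mathbb C}$ is a product $g_ug_+$ of smooth loops, where $g_u$ takes values in $K$ and $g_+$ extends to a holomorphic map from the disc to $K_{\mathbb C}$.

**Lemma 4.5.** *A polar representation with connected orbits is admissible.*

*Proof.* Admissibility depends only on the orbits, so we may take $(G,V)=(K,\mathfrak p)$. Let $f$ be a polynomial curve with $\deg f_i\le2md_i$. Then $b(t):=(1+t^2)^{-m}\cdot f(t)$ is a smooth loop in $X$, defined on the circle $\mathbb R\cup\{\infty\}$.

We may assume that $b$ lies in $\operatorname{int}X$. Otherwise, replace $f$ by $\Phi_{\epsilon(1+t^2)^{2m}}(f)$, and take a limit of the polynomial lifts as $\epsilon\to0$.

On the closed upper half-plane, including $\infty$, put
$$x(z):=\Big(\frac{z+i}{z-i}\Big)^m\kappa\big((z+i)^{-2m}\cdot f(z)\big).$$
This map is holomorphic except for a pole of order at most $m$ at $i$, and $\sigma(x)=b$ on the circle. Let $a(t)$ be the lift of $b$ to the open chamber. Locally on the circle, $x(t)=h(t)a(t)$ with $h$ a smooth curve in $K_{\mathbb C}$.

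Now $gx(t)\in\mathfrak p$ exactly when $gh(t)\in KZ_{\mathbb C}$. The pairs $(t,g)$ with this property form a bundle over the circle. Its fiber $KZ_{\mathbb C}=K\exp(i\operatorname{Lie}Z)$ is connected, so it has a smooth section $g$.

Factor $g=g_ug_+$, viewing the upper half-plane as a disc. Then $y:=g_+x$ is meromorphic there and takes values in $\mathfrak p$ on the boundary. By Schwarz reflection, $y$ is rational, with poles only at $\pm i$ and of order at most $m$. Hence $(1+t^2)^my(t)$ is a polynomial lift of $f$. ∎

## 5. Calderón–Zygmund intervals

**Lemma 5.1.** *Suppose $|h^{(j)}|\ge a>0$ on a compact interval $I$. Then there is $T\subset I$ with $\#(T)\le j^2+2$ and $|h|\ge a\operatorname{dist}(\cdot,T)^j/j!$ on $I$.*

*Proof.* Let $T$ consist of the endpoints and the zeros of $h,\dots,h^{(j-1)}$. Rolle's theorem bounds $\#(T)$. Between consecutive points of $T$, each of these functions has monotone modulus. Integrate $j$ times, each time from the endpoint where the modulus is smaller. ∎

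**Lemma 5.2.** *Let $M_1,\dots,M_{R+1}$ be positive integers. Let $h_1,\dots,h_R\ge0$ be smooth on $\mathbb R$ with $\|h_r\|_{M_r}\le\Lambda$, and let $h_{R+1}=0$. Suppose $|h_1^{(j)}(0)|\ge1/\Lambda$ for some $j<M_1$. Then there are a nonempty finite set $S\subset[-C,C]$, with $\#(S)$ bounded in terms of the $M_r$, and a $\frac12$-Lipschitz function $\delta$, such that the following hold.*

(A) $c\operatorname{dist}(t,S)\le\delta(t)\le|t|$.

(B) *If $|t|\le c$ and $\delta:=\delta(t)>0$, then for some $r\in\{1,\dots,R\}$,*
$$h_r\ge c\,\delta^{M_r}\quad\text{and}\quad h_{r+1}\le C\delta^{M_{r+1}}\quad\text{on }[t-2\delta,t+2\delta].$$

*Proof.* We construct finite sets $S_1\subset\dots\subset S_R=:S$, and write $D_r:=\operatorname{dist}(\cdot,S_r)$. Lemma 5.1 gives $S_1\ni0$ such that $h_1\ge cD_1^{M_1}$ on a controlled neighborhood of $0$.

Suppose $S_r$ is given, with $r<R$. For $s\in S_r$, put $\rho_{r,s}:=c_0\,\rho_{h_{r+1},M_{r+1}}(s)$ with $c_0$ small. If $\rho_{r,s}>0$, then by (3.6) the derivative attaining the maximum in (3.5) keeps half its size for $|t-s|\le4\rho_{r,s}$. Apply Lemma 5.1 on these intervals, and add the resulting points to $S_r$ to form $S_{r+1}$. Then
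$$h_{r+1}(t)\ge cD_{r+1}(t)^{M_{r+1}}\quad\text{for }|t-s|\le4\rho_{r,s},\tag{5.1}$$
$$h_{r+1}(t)\le C(\rho_{r,s}+|t-s|)^{M_{r+1}}\quad\text{for all }t.\tag{5.2}$$

The final set $S$ has bounded cardinality. We can therefore choose $\rho'_{r,s}\in[\rho_{r,s},2\rho_{r,s}]$ such that both points $s\pm\rho'_{r,s}$ are at distance at least $c\rho_{r,s}$ from $S$. Put
$$U_r:=\bigcup_{s\in S_r}(s-\rho'_{r,s},\,s+\rho'_{r,s})\quad(r<R),\qquad U_R:=\varnothing .$$
Let $r(t)$ be the least $r$ with $t\notin U_r$, and let $\delta_0(t):=D_{r(t)}(t)$. Clearly $\operatorname{dist}(t,S)\le\delta_0(t)\le|t|$.

Fix a small $t$, and write $r=r(t)$, $\delta_0=\delta_0(t)$, and $I=[t-\delta_0/2,\,t+\delta_0/2]$. On $I$ we have $D_r\ge\delta_0/2$. If $r=1$, it follows that $h_1\ge c\delta_0^{M_1}$ on $I$. If $r>1$, then $t\in U_{r-1}$, so $\delta_0\le|t-s|<2\rho_{r-1,s}$ for some $s\in S_{r-1}$. Now (5.1) gives $h_r\ge c\delta_0^{M_r}$ on $I$.

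If $r<R$ and $s\in S_r$ is nearest to $t$, then $\rho_{r,s}\le|t-s|=\delta_0$, because $t\notin U_r$. So (5.2) gives $h_{r+1}\le C\delta_0^{M_{r+1}}$ on $I$.

It remains to regularize $\delta_0$. The function $r(\cdot)$ has boundedly many jumps. Let $t_*$ be one, and let $r$ be the least value taken arbitrarily near $t_*$. Then $t_*\in\partial U_r$, so $t_*=s\pm\rho'_{r,s}$ with $\rho_{r,s}>0$. Therefore
$$c\rho_{r,s}\le D_{r'}(t_*)\le2\rho_{r,s}\quad\text{for all }r'\ge r.$$
Thus $\delta_0$ changes by a controlled factor at each jump, and it is $1$-Lipschitz between jumps. Multiplying it by suitable constants on the pieces gives a $\frac12$-Lipschitz function $\delta$ with $c\delta_0\le\delta\le\delta_0/4$. ∎

## 6. Patching

From now on $V$ is admissible. Let $F_0,F_1$ be smooth lifts of the same curve on a compact interval. A *join* is a smooth lift that equals $F_0$ near the left endpoint and $F_1$ near the right endpoint.

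**Lemma 6.1.** *Let $m\ge1$. On $[0,1]$ there is a join $F$ with $\|F\|_m\le C\max(\|F_0\|_m,\|F_1\|_m)$.*

*Proof.* We induct on the group. We may assume that $V^G=0$ and that the maximum is $1$. Note that $|F_0|=|F_1|$. If both vanish on $[\frac14,\frac34]$, we switch from one to the other at $\frac12$.

Otherwise, pick $t_0\in[\frac14,\frac34]$ with $F_0(t_0)\ne0$. By continuity, there is $\ell\in(0,\frac14]$ with
$$\lambda:=\sup_{|t-t_0|\le\ell}|F_0(t)|=(4\ell)^m .$$
By (3.1), the curves $\tilde F_i(s):=\lambda^{-1}F_i(t_0+\ell s)$ have controlled $C^m$ norms on $[-1,1]$. It suffices to join them with controlled norm.

At some $s_1$, the vector $\tilde F_0(s_1)$ has length one. Orbits are connected, so it equals $g\tilde F_1(s_1)$ for some $g\in G^0$. On a subinterval of controlled length, $\tilde F_0$ and $g\tilde F_1$ lie in one chart. There $\tilde F_i=g_i(v+w_i)$, where the $g_i$ are curves in $G^0$, the $w_i$ lift the same curve in $X_W$, and all have controlled norms.

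By induction, $w_0$ and $w_1$ have a controlled join $w$. Since $G^0$ is compact and connected, some curve $\hat g$ in $G^0$ of controlled norm equals $g_0$ near the left end and $g_1$ near the right end. Use $\hat g(v+w)$ on the subinterval, $\tilde F_0$ to its left, and $\tilde F_1$ to its right. ∎

**Lemma 6.2.** *Let $m\ge1$. There is $\theta>0$ such that the following holds. Suppose $\|F_i\|_{m+1}\le\Lambda$ and $|F_0-F_1|\le\epsilon\le1$ on an interval of length $\ell\le1$. Then there is a join $F$ with $\|F-F_0\|_m\le C\ell^{-m}\epsilon^\theta$.*

*Proof.* We induct on the group. We may assume $\ell=1$ and $V^G=0$. By Lemma 6.1, we may also assume that $\epsilon$ is small. Let $\lambda:=\|F_0\|_0$, and let $\alpha\in(0,\frac12]$ be chosen below.

If $\lambda\le\epsilon^\alpha$, then (3.1) gives $\|F_i\|_m\le C\epsilon^{\alpha/(m+1)}$, and Lemma 6.1 applies.

Suppose $\lambda>\epsilon^\alpha$. Take a subinterval of length $c\lambda$ containing a maximum point of $|F_0|$. Rescale it to $[0,1]$, and divide both lifts by $\lambda$. The resulting curves $\tilde F_i$ have controlled $C^{m+1}$ norms, differ by at most $\epsilon^{1/2}$, and lie in one chart.

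Let $w$ be the join of $\omega(\tilde F_0)$ and $\omega(\tilde F_1)$ given by induction. Let $\chi$ be a fixed smooth step from $0$ to $1$. Then
$$\gamma\big((1-\chi)\tilde F_0+\chi\tilde F_1\big)(v+w)$$
is a join. By (3.1), it is within $C\epsilon^{\theta'}$ of $\tilde F_0$ in $C^m$, with $\theta'\in(0,1]$ independent of $\alpha$. Undoing the scaling costs at most $C\epsilon^{-\alpha m}$. Take $\alpha:=\theta'/(2m)$. ∎

## 7. The local problem

### 7.1. The main local lemma

We say that $V$ has *property (L)* if Theorem 2 holds for smooth $f$. By dilation, the lift then satisfies
$$\|F\|_m\le C\|f\|_k^{1/d}\quad\text{when }\|f\|_k\le1.\tag{7.1}$$
Throughout this section we assume that **all admissible representations of groups smaller than $G$ have property (L)**. By Lemma 4.2, this includes the slices of $V$.

**Lemma 7.1.** *Suppose $V^G=0$. Given $m$ and $\mu$, there is $k$ such that the following holds. Let $f:\mathbb R\to X$ be smooth, with $\|f\|_k\le\Lambda$ and $|(\Delta_1\circ f)^{(j)}(0)|\ge1/\Lambda$ for some $j<\mu$. Then $f$ has a smooth lift on $[-\eta,\eta]$ with $\|F\|_m\le C$, where $\eta>0$ is controlled.*

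### 7.2. Key lemmas

The first lemma corrects an approximate lift on the intervals of Lemma 5.2. The second does so at the points where those intervals accumulate.

**Lemma 7.2.** *Let $r\ge0$ and $m\ge1$. If $r=0$, assume that $V$ has property (L). There are $k,N$ such that the following holds for all $\epsilon>0$ below a controlled constant. Let $f:[-2,2]\to X$ and $P:[-2,2]\to V$ be smooth, with $\|f\|_k,\|P\|_k\le\Lambda$ and*
$$\Delta_r(f)\ge\epsilon,\qquad\Delta_{r+1}(f)\le\epsilon^N,\qquad|\sigma(P)-f|\le\epsilon^N .$$
*Then $f$ has a smooth lift on $[-1,1]$ with $\|F-P\|_m\le\epsilon$.*

*Proof.* We induct on the group. The fixed components of $P$ and of any lift differ by $O(\epsilon^N)$. So by (3.1) we may assume $V^G=0$.

*Small data: $r=0$.* By (3.3), $|f|$ and $|P|$ are $O(\epsilon^{N/2})$. Take $k>m$ larger than the order required by (L). By (3.1) and (7.1), for large $N$, both $P$ and some smooth lift of $f$ have $C^m$ norm at most $\epsilon/2$.

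*Big data: $r\ge1$.* Put $\ell:=\epsilon^{d+1}$ and fix $|t_0|\le\frac32$. Since $\Delta_r(\sigma(P))\ge\epsilon/2$, we have $\lambda:=|P(t_0)|\ge\epsilon$. On $[-2,2]$, set
$$\tilde f(s):=\lambda^{-1}\cdot f(t_0+\ell s),\qquad\tilde P(s):=\lambda^{-1}P(t_0+\ell s).$$
These curves have controlled $C^k$ norms, and $\tilde P$ stays within $\eta_0/2$ of a unit vector. Moreover,
$$\Delta_r(\tilde f)\ge c\epsilon,\qquad\Delta_{r+1}(\tilde f)\le\epsilon^{N-2r-2},\qquad|\sigma(\tilde P)-\tilde f|\le\epsilon^{N-d}.$$
By (3.2), there is a chart $B$, centered at some $v$, such that $\tilde P$ lies in $B$ and $\tilde f$ lies in $\sigma(B)$. Put $f_W:=\pi\circ\tilde f$, $P_W:=\omega\circ\tilde P$, and $e:=\dim Gv$.

By (3.4), the polynomials $\Delta_j(\sigma(v+w))$ and $\Delta^W_{j-e}(\sigma_W(w))$ have the same zeros in $W_0$. So each is bounded there by a constant times a positive power of the other. Since $\Delta_{r+1}(\tilde f)$ is small, this forces $e\le r$. It also gives
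$$\Delta^W_{r-e}(f_W)\ge\epsilon^a,\qquad\Delta^W_{r-e+1}(f_W)\le\epsilon^{N'},\qquad|\sigma_W(P_W)-f_W|\le\epsilon^{N'},$$
where $a$ is independent of $N$, and $N'\to\infty$ as $N\to\infty$.

Fix a large $b\ge a$, and then take $N$ large. We apply the lemma to $W$, with $r-e$, $m+1$, and $\epsilon^b$. It gives a smooth lift $w$ of $f_W$ with $\|w-P_W\|_{m+1}\le\epsilon^b$. In the original variable, $\lambda\gamma(\tilde P)(v+w)$ lifts $f$ on $[t_0-\ell,t_0+\ell]$, and it is within $\epsilon':=C\ell^{-m-1}\epsilon^b$ of $P$ in $C^{m+1}$.

Do this for each $t_0\in\ell\mathbb Z\cap[-\frac32,\frac32]$, and join consecutive lifts by Lemma 6.2. The resulting lift is within $C\ell^{-m}(\epsilon')^\theta+\epsilon'$ of $P$ in $C^m$. This is at most $\epsilon$ if $b$ was chosen large enough. ∎

**Lemma 7.3.** *Let $f$ and $P$ be smooth curves near $0$ in $X$ and $V$, with $\operatorname{dist}(P(t),\sigma^{-1}(f(t)))=O(|t|^b)$ for an integer $b\ge0$. Assume either that $V$ has property (L), or that $V^G=0$ and $f$ does not vanish to infinite order at $0$. Then $f$ has a smooth lift near $0$ with $F-P=O(|t|^b)$.*

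*Proof.* We induct on the group, and may assume $V^G=0$. If $f$ vanishes to infinite order, then $P=O(|t|^b)$, and any smooth lift given by (L) will do.

Otherwise, $\Delta_1\circ f$ vanishes to a finite order $2l\ge0$. By (3.3), $\tilde f:=t^{-l}\cdot f$ is a smooth curve in $X$ with $\tilde f(0)\neq0$. After a dilation, $\tilde f(0)$ is the image of a unit vector.

If $l\ge b$, property (L) for a slice gives a smooth lift $\tilde F$ of $\tilde f$. Both $t^l\tilde F$ and $P$ are $O(|t|^b)$, so we take $F:=t^l\tilde F$.

If $l<b$, then $\tilde P:=t^{-l}P$ is smooth, and lies in a chart for small $t$. Since $\omega$ is Lipschitz, $\omega(\tilde P)$ is within $O(|t|^{b-l})$ of the fiber over $\pi(\tilde f)$. By induction, $\pi\circ\tilde f$ has a smooth lift $w=\omega(\tilde P)+O(|t|^{b-l})$. Take $F:=t^l\gamma(\tilde P)(v+w)$. ∎

### 7.3. Proof of Lemma 7.1

We first fix the exponents. Let $R:=\dim G$. Let $\theta$ be as in Lemma 6.2, and choose an integer $b\ge m/\theta$. Let $N$ be an integer that works in Lemma 7.2 for the order $m+1$ and all $1\le r\le R$. Put
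$$M_1:=\mu,\qquad b_r:=M_r+b+m+2,\qquad M_{r+1}:=Nb_r+1.$$
Choose $M\ge M_{R+1}$ with $\theta_0M\ge b+m+2$.

Apply Lemma 5.2 to $h_r:=\Delta_r\circ f$, obtaining $S$ and $\delta$. Then apply Lemma 4.4, obtaining $P$. The bound on $\#(S)$ depends only on the exponents, so these steps and Lemma 7.2 require only a fixed number $k$ of derivatives. We choose $\eta$ last, so small that one power of $\eta$ absorbs the controlled constants below.

Let $|t|\le2\eta$ and $\delta:=\delta(t)>0$. Rescale $[t-2\delta,t+2\delta]$ to $[-2,2]$. By Lemmas 5.2 and 4.4, the hypotheses of Lemma 7.2 hold for some $r\ge1$, with $\epsilon=\delta^{b_r}$. We obtain a smooth lift $F_t$ with
$$\|F_t-P\|_{m+1}\le\delta(t)^b\quad\text{on }[t-\delta(t),\,t+\delta(t)].\tag{7.2}$$

Now let $|s|\le2\eta$ with $\delta(s)=0$. Then $s\in S$, and $\delta(t)$ is comparable to $|t-s|$ near $s$. Since $\eta$ is small, $f$ does not vanish to infinite order at $s$. By (3.2) and Lemma 7.3, there is a smooth lift $F_s=P+O(|t-s|^{b+m+2})$ near $s$. For all $t$ close enough to $s$, we may therefore take $F_t:=F_s$ in (7.2).

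Take a $\delta$-partition $(t_i)$. On each $[t_i,t_{i+1}]$ meeting $[-\eta,\eta]$, join $F_{t_i}$ to $F_{t_{i+1}}$ by Lemma 6.2, making no change if they coincide. By (7.2), each join is within $C\delta(t_i)^{\theta b-m}\le C$ of $F_{t_i}$ in $C^m$. The resulting lift equals $F_s$ near each zero $s$ of $\delta$. It is therefore smooth on $[-\eta,\eta]$, with controlled $C^m$ norm. ∎

## 8. Proofs of the theorems

*Proof of Theorem 2.* We prove (L) by induction on the group, so Section 7 applies. We may assume that $V^G=0$ and, after a cutoff, that $f$ is smooth on $\mathbb R$ with compact support. Put $h:=\Delta_1\circ f$. Let $E$ be the set where $f$ vanishes to infinite order, and let $z(t):=\operatorname{dist}(t,E)$.

**Claim 8.1.** *For each $m\ge1$, there is a smooth lift $F^{[m]}$ on $\mathbb R\setminus E$ whose $C^m$ norm is bounded in terms of $\|f\|_k$, for some $k=k(m)$.*

*Proof of Claim 8.1.* Let $\mu:=2m+2$ and $\rho:=\rho_{h,\mu}$. By (3.6), $\rho$ is comparable to the Lipschitz function $\inf_s(\rho(s)+|t-s|)$.

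Suppose $\rho:=\rho(t)>0$. By (3.3) and (3.6), the curve $s\mapsto\rho^{-m-1}\cdot f(t+\rho s)$ is bounded on $[-2,2]$. By (3.1), its $C^k$ norm is controlled once $k\ge(m+1)d$. After a cutoff, it satisfies the hypotheses of Lemma 7.1, by the definition of $\rho$. So $f$ has a smooth lift on $[t-\eta\rho,t+\eta\rho]$ with
$$|F^{(j)}|\le C\rho^{m+1-j}\qquad(j\le m).\tag{8.1}$$
Take a $\delta$-partition with $c\rho\le\delta\le\eta\rho$, and join these lifts by Lemma 6.1, rescaled. This gives a smooth lift $F$ on $\{\rho>0\}$ that satisfies (8.1).

The points $s\notin E$ with $\rho(s)=0$ are isolated zeros of $h$, and they can accumulate only in $E$. Near such a point, Lemma 7.3 with $b=0$ gives a smooth lift $F_s$. Both $F$ and $F_s$ have $j$-th derivative $O(|t-s|^{m+1-j})$ for $j\le m$. Use $F_s$ for $|t-s|\le\tau$, and join it to $F$ on $\tau\le|t-s|\le2\tau$ by Lemma 6.1. The modified part has $C^m$ norm $O(\tau)$, which is at most $1$ for small $\tau=\tau(s)$. This proves the claim.

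By (3.3), $|F^{[j]}|=O(z^N)$ for every $N$. By (3.1), applied on intervals of length $z$, the same holds for the derivatives of $F^{[j]}$ of order less than $j$. For $j>m$, we can therefore choose $\tau_j>0$, with $\tau_{j+1}<\tau_j/4$ and $\tau_{m+1}<\frac14$, so small that the following holds. On $\{0<z\le4\tau_j\}$, all derivatives of order less than $j$ are at most $z^2$ in size for

- the lifts $F^{[j]}$ and $F^{[j+1]}$, and
- their joins, given by Lemma 6.1 at order $j-1$, on intervals of length $\tau_j$ where $\tau_j\le z\le2\tau_j$.

Let $(a,a')$ be a component of $\mathbb R\setminus E$. Let $j_0>m$ be least with $8\tau_{j_0}<a'-a$. Use $F^{[j_0]}$ in the middle of the component. Moving toward either endpoint, pass from $F^{[j]}$ to $F^{[j+1]}$ on $\tau_j\le z\le2\tau_j$, for each $j\ge j_0$. Set the lift equal to zero on $E$.

All derivatives of this lift are $O(z^2)$ near $E$, so it is smooth. Its $C^m$ norm is at most $\max(1,\|F^{[m+1]}\|_m)$. This proves (L).

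Finally, let $f$ be only $C^k$. The curves $\Phi_s\circ f$ lie in $\operatorname{int}X$ and tend to $f$ in $C^k$ as $s\downarrow0$. Hence $f$ is a $C^k$ limit of smooth curves in $X$. Apply (L) at order $m+1$, and then the Arzelà–Ascoli theorem. ∎

*Proof of Theorem 1.* Lemma 4.1(B) shows that (i) implies (ii). Assume (ii). Theorem 2 gives a smooth lift on each interval $[j-1,j+1]$, $j\in\mathbb Z$. Join consecutive lifts on $[j,j+1]$ by Lemma 6.1. ∎

*Proof of Theorem 3.* If the orbits are connected, apply Lemma 4.5 and Theorem 1. Otherwise, apply Lemma 4.2(A) and Lemma 4.1(B) with $m=1$. ∎

*Proof of Theorem 4.* The group $SO(p)$ acts on real symmetric matrices by conjugation. This action is polar, and its invariants are generated by the coefficients of the characteristic polynomial. So (A) follows from Theorem 3.

Let $U(p)$ act on complex $p\times p$ matrices, and $O(p+1)$ on real $(p+1)\times p$ matrices, by left multiplication. Both actions are coregular, with orbit maps $F^*F$ and $F^TF$ onto the positive semidefinite cones. Every Hermitian $p\times p$ matrix polynomial that is positive semidefinite on $\mathbb R$ equals $F^*F$ for a square matrix polynomial $F$ [21]. Every real symmetric one equals $F^TF$ for a real $(p+1)\times p$ matrix polynomial $F$ [2, 11]. Theorem 1 now gives the factorizations in (B) and (C).

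The $O(p)$-orbit of an invertible $p\times p$ matrix is disconnected. So $p$ rows do not suffice, by Lemmas 4.2(A) and 4.1(B). ∎
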